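\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Birational deformations of finite morphisms]{Birational deformations of
finite morphisms and surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J29, 14J10, 14B10}
\keywords{finite morphism, deformation, canonical map, double cover}

\begin{abstract}
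We give a short proof of the criterion of Gallego, Gonz\'alez and Purnaprajna
for a finite morphism to deform to one of degree $1$. Nakayama's lemma and the
multiplicativity of field degrees replace the theory of ropes. We also simplify
their construction of seven families of surfaces with finite birational
canonical morphism, using neither the obstruction theory of morphisms nor
theorems on plane curves with assigned multiple points.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns two results of Gallego, Gonz\'alez and Purnaprajna. The
first, \cite[Theorem 1.4]{GGP}, is a general criterion. Let $\varphi$ be a
finite morphism of degree $n$ from a smooth variety $X$ onto a smooth variety
$Y\subset\PP^N$. A first order deformation of $\varphi$ determines a
homomorphism from the conormal bundle of $Y$ to the trace-zero module of the
cover. If its rank exceeds $n/2-1$, then any extension of the deformation over a
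smooth curve has general member of degree $1$. The second result,
\cite[Theorem 3.14]{GGP}, is the main application of the first. It bears on
Enriques' problem of constructing surfaces with birational canonical map. We
prove both in full, as Theorems~\ref{criterion} and~\ref{surfaces}.

\medskip

The proof of the criterion in \cite{GGP} rests on work of Gonz\'alez \cite{Gon}.
The homomorphism corresponds to a rope, a nonreduced scheme supported on $Y$,
together with a morphism to $\PP^N$. The image of the rope is identified with the
central fiber of the image of the first order deformation, and its degree is
compared with that of a flat limit. The same method gives a criterion for
embeddings in \cite{GGP2}, and both criteria are applied in \cite{BGMR}.

Our argument takes place in a single local ring. If $g$ is a local equation of
$Y$ and $t$ is the deformation parameter, then $g/t$ is a rational function on
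the image of the family, and it is regular along $X$. The rank hypothesis forces
the restrictions of these functions to generate the function field of $X$ over
that of $Y$. Nakayama's lemma then gives birationality. Dividing an equation by
$t$ is an old device: it underlies deformation to the normal cone and Mori's
degeneration of hypersurfaces to cyclic covers \cite{Mori}, and Catanese and Lee
\cite{CL} use it systematically to describe limits of hypersurface embeddings.
What we add is that, together with the two algebraic facts just named, it proves
the criterion outright.

\medskip

In the application, $Y$ is the blow-up of $\PP^2$ at $s$ general points,
embedded by the curves of degree $d$ through them, and $X$ is a canonical double
cover of $Y$. Deforming $X$ gives regular surfaces with finite birational
canonical morphism in the following cases, where $\mu$ is the number of moduli.
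\[
\begin{array}{c|ccccccc}
(d,s)&(3,5)&(3,6)&(4,8)&(4,9)&(4,10)&(5,13)&(5,14)\\ \hline
p_g&5&4&7&6&5&8&7\\
c_1^2&8&6&16&14&12&24&22\\
\mu&44&38&48&42&36&42&36
\end{array}
\]
These examples and the plan of deforming the double covers are those of
\cite{GGP}, where their relation to earlier work of Horikawa and Ashikaga is
explained. The proof there shows that $\varphi$ is unobstructed by computing the
cohomology of normal bundles, transfers this to $X$ by comparing deformation
functors, and uses the theorems of Ciliberto and Miranda on linear systems with
multiple base points. We deform $X$ itself. One exact sequence shows that
$H^2(\cT_X)=0$ and also provides a direction in which the canonical map becomes
birational. Splitting the cohomology of $\cT_X$ by means of the cover is a
standard technique; see \cite[Section 4]{Par}. The only interpolation we need is
at simple points. For $d=5$ we follow Harbourne's idea
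\cite[Lemma 3.3]{GGP} of restricting to a plane quartic, and make his argument
self-contained by choosing the quartic before the points.

\medskip

Section~\ref{sec.criterion} proves the criterion,
Section~\ref{sec.canonical} applies it to canonical double covers, and
Section~\ref{sec.surfaces} treats the seven families. Beyond textbook material we
quote two facts, both also used in \cite{GGP}: the existence of algebraic
deformation spaces for canonically polarized varieties, and the very ampleness
of the systems that embed $Y$. No result of \cite{GGP} or \cite{Gon} is assumed.

\section{First order deformations that lower the degree to $1$}
\label{sec.criterion}

In this section we describe the homomorphism attached to a first order
deformation and then prove the criterion.

\begin{noname}\label{setup}
{\bf Notation and conventions.}
\begin{enumerate}
\item The ground field $\kk$ is algebraically closed of characteristic $0$, and
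$\Delta=\operatorname{Spec}\kk[\epsilon]/(\epsilon^2)$.
\item $\pi:X\to Y$ is a finite surjective morphism of degree $n\ge2$ between
smooth irreducible projective varieties. The trace splits $\pi_*\cO_X$ as
$\cO_Y\oplus\cE$.
\item $Y$ is embedded in $\PP^N$ with ideal sheaf $\cI$ and normal bundle
$\cN_Y$, and $\varphi:X\to\PP^N$ is the composite morphism.
\item A \emph{deformation} of $\varphi$ over a smooth irreducible pointed variety
$(U,0)$ is a $U$-morphism $\Phi:\cX\to\PP^N_U$ with $\Phi_0=\varphi$, where
$f:\cX\to U$ is proper and flat. We always shrink $U$ around $0$ so that $f$ is
smooth with irreducible fibers and $\Phi$ is finite. Then $\cX$ is smooth and
irreducible and the fibers $\cX_u$ are projective.
\item A morphism has \emph{degree $1$} if it is birational onto its image. This
is the meaning of ``one-to-one'' in \cite[Theorem 1.4]{GGP}; see
\cite[Section 2]{BGMR}.
\end{enumerate}
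\end{noname}

\begin{noname}
{\bf The homomorphism $\Psi$.} The normal sheaf $\cN_\varphi$ is defined by the
upper row of the commutative diagram with exact rows
\begin{equation}\label{diagram}
\begin{CD}
0 @>>> \cT_X @>>> \varphi^*\cT_{\PP^N} @>>> \cN_\varphi @>>> 0\\
@. @VV{d\pi}V @| @VVV @.\\
0 @>>> \pi^*\cT_Y @>>> \varphi^*\cT_{\PP^N} @>>> \pi^*\cN_Y @>>> 0.
\end{CD}
\end{equation}
On global sections the last vertical arrow gives Gonz\'alez's homomorphism
\[
\Psi:H^0(\cN_\varphi)\longrightarrow
\operatorname{Hom}(\cI/\cI^2,\cO_Y\oplus\cE).
\]
We write $\Psi_2(\nu):\cI/\cI^2\to\cE$ for the second component of $\Psi(\nu)$.

Let $\tilde\varphi:\tilde X\to\PP^N_\Delta$ be a first order deformation of
$\varphi$. In a local trivialization of $\tilde X$, the pullback of a local
function $g$ on $\PP^N$ is $\varphi^*g+\epsilon D(g)$, where the derivation $D$
is a local section of $\varphi^*\cT_{\PP^N}$. On overlaps these sections differ
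by the vector fields that compare the trivializations. So they define an element
$\nu\in H^0(\cN_\varphi)$, the \emph{class} of $\tilde\varphi$, whose coboundary
in $H^1(\cT_X)$ is, up to sign, the Kodaira--Spencer class of $\tilde X$. Since
$\Psi(\nu)$ is the restriction of $D$ to $\cI$, we have
\begin{equation}\label{formula}
\tilde\varphi^*g=\epsilon\,\Psi(\nu)(g)
\quad\text{for every local section $g$ of $\cI$.}
\end{equation}
\end{noname}

\noindent We will use the standard fact that having degree $1$ is an open
condition, in this form:

\begin{lemma}\label{open}
Let $\Phi$ be a deformation of $\varphi$ over $U$. If $\Phi$, or one of its
fibers, has degree $1$, then $\Phi_u$ has degree $1$ for general $u\in U$.
\end{lemma}

\begin{proof}
Let $\cQ$ be the cokernel of $\cO_{\PP^N_U}\to\Phi_*\cO_\cX$ and let $W$ be the
complement of its support. As $\Phi$ is finite, it is a closed immersion over
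$W$, and the formation of $\cQ$ commutes with passing to fibers. Under either
hypothesis, $W$ therefore contains the generic point of the image in question.
So $f(\Phi^{-1}(W))$ is a nonempty open subset of $U$, and $\Phi_u$ has degree $1$
for $u$ in this subset.
\end{proof}

\begin{proposition}\label{key}
Let $\Phi$ be a deformation of $\varphi$ over a smooth curve $T$ with local
parameter $t$ at $0$, and let $\nu$ be the class of $\Phi$ modulo $t^2$. If
$\Psi_2(\nu)$ has rank $r>n/2-1$, then $\Phi_u$ has degree $1$ for general
$u\in T$.
\end{proposition}

\begin{proof}
Let $\xi$ and $\eta$ be the generic points of $X$ and $Y$. Let $F\subset\kk(X)$
be the $\kk(Y)$-algebra generated by the elements $\Psi(\nu)(g)$, $g\in\cI_\eta$.
It is a field, so its degree over $\kk(Y)$ divides $n$. These elements span a
subspace of dimension $r$ in $\kk(X)/\kk(Y)=\cE_\eta$, so the degree is at least
$r+1>n/2$. Hence $F=\kk(X)$.

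Let $R=\cO_{\cX,\xi}$, so that $R/tR=\kk(X)$, and let $A\subset R$ be the local
ring of $\Phi(\cX)$ at $\eta$. Since $\Phi$ is finite and $\xi$ is the only point
over $\eta$, the ring $R$ is a finite $A$-module. For $g\in\cI_\eta$, formula
\eqref{formula} says that $\Phi^*g/t$ lies in $R$ and has residue $\Psi(\nu)(g)$.
Thus the subring
\[
A'=A\bigl[\,\Phi^*g/t : g\in\cI_\eta\,\bigr]\subset R
\]
maps onto $F=R/tR$; that is, $R=A'+tR$. Nakayama's lemma, applied to the
$A$-module $R/A'$, gives $R=A'\subset A[1/t]$. So $A$ and $R$ have the same field
of fractions, $\Phi$ has degree $1$, and Lemma~\ref{open} applies.
\end{proof}

\noindent As in \cite{GGP}, the criterion follows by choosing a curve in the
deformation space.

\begin{theorem}\label{criterion}
Let $\tilde\varphi$ be a first order deformation of $\varphi$ with class $\nu$.
Suppose that
\begin{enumerate}
\item $\Psi_2(\nu)$ has rank $r>n/2-1$; and
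\item $\varphi$ is unobstructed and has an algebraic formally semiuniversal
deformation.
\end{enumerate}
Then $\varphi$ has a deformation $\Phi:\cX\to\PP^N_T$ over a smooth irreducible
pointed algebraic curve $(T,0)$ such that
\begin{enumerate}
\item[(a)] all fibers of $\cX$ are smooth, irreducible and projective;
\item[(b)] $\Phi$ induces $\tilde\varphi$ to first order at $0$; and
\item[(c)] $\Phi_u$ is finite of degree $1$ for every $u\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (2), the base of the semiuniversal deformation is smooth at $[\varphi]$, with
tangent space $H^0(\cN_\varphi)$. By (1), $\nu\neq0$. Restrict the family to a
smooth curve $T$ through $0=[\varphi]$ tangent to $\nu$, and choose a local
parameter $t$ with $dt(\nu)=1$. After shrinking $T$ as in~\ref{setup}, we have
(a) and (b). Proposition~\ref{key} gives (c) once finitely many points other
than $0$ are removed.
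\end{proof}

\begin{remark}
The rank was used only to show that $F=\kk(X)$, so this equality can replace
(1). For instance, if $n$ is prime, then $\Psi_2(\nu)\ne0$ is enough.
\end{remark}

\section{Canonical morphisms of degree $2$ and their deformations}
\label{sec.canonical}

In this section $n=2$, and $B\subset Y$ is the branch divisor, which is smooth
because $X$ and $Y$ are. We identify $B$ with the ramification divisor in $X$. Our
aim is to reduce the deformation of a canonical morphism to computations on $Y$.
They all come from the following well-known sequence.

\begin{lemma}\label{tangent}
There is an exact sequence
\[
0\longrightarrow\cT_X\xrightarrow{\ d\pi\ }\pi^*\cT_Y\longrightarrow\cO_B(B)
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Off $B$ the map $d\pi$ is an isomorphism. Near a point of $B$ the cover is
$z^2=y_1$, for suitable local parameters $y_1,\dots,y_m$ on $Y$. The image of
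$d\pi$ is generated by $z\partial_{y_1},\partial_{y_2},\dots,\partial_{y_m}$, so
it is the kernel of the surjection $\pi^*\cT_Y\to\cT_Y|_B\to\cO_B(B)$.
\end{proof}

\noindent A smooth projective variety $X$ with ample canonical bundle has an
algebraic formally universal deformation, by Grothendieck's existence theorem and
Artin's algebraization theorem (\cite{Art}; see also \cite[Section 2.5]{Ser}). Its
base has tangent space $H^1(\cT_X)$ and is smooth at $[X]$ if $H^2(\cT_X)=0$.
Formally at $[X]$, the moduli space is the quotient of this base by the finite
group $\operatorname{Aut}X$.

\begin{theorem}\label{canonical}
Suppose that $n=2$, that $\omega_X$ is globally generated, and that $\varphi$ is
the canonical morphism of $X$. Suppose also that
\begin{enumerate}
\item $H^1(\omega_X)=0$;
\item $H^1(\cO_B(B))=0$;
\item $H^2(\cT_Y)=H^2(\cT_Y\otimes\cE)=0$; and
\item $H^1(\cT_Y\otimes\cE)\ne0$.
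\end{enumerate}
Then $H^2(\cT_X)=0$, and $\varphi$ has a deformation $\Phi$ over a smooth
irreducible algebraic curve such that, for every $u\neq0$, the morphism $\Phi_u$
is canonical, finite and of degree $1$. Exactly one component of the moduli space
contains $[X]$, and its general member has a finite canonical morphism of
degree~$1$.
\end{theorem}

\begin{proof}
We have $H^j(\pi^*\cT_Y)=H^j(\cT_Y)\oplus H^j(\cT_Y\otimes\cE)$. By
Lemma~\ref{tangent} and (2), $d\pi$ is surjective on $H^1$ and injective on $H^2$.
So (3) gives $H^2(\cT_X)=0$, and (4) gives a class $\theta\in H^1(\cT_X)$ such
that $d\pi(\theta)$ has nonzero component in $H^1(\cT_Y\otimes\cE)$.

Since $\varphi$ is finite, $\omega_X$ is ample. Let $f:\cX\to U$ be an algebraic
formally universal deformation of $X$, with $U$ smooth and irreducible. By (1) and
\cite[Theorem III.12.11]{Har}, near $0$ the sheaf $f_*\omega_{\cX/U}$ is free and
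commutes with base change. Lifting the basis of $H^0(\omega_X)$ that defines
$\varphi$ and shrinking $U$, we get a deformation $\Phi$ of $\varphi$ over $U$ all
of whose fibers are canonical morphisms.

Restrict $\Phi$ to a smooth curve $T\subset U$ through $0$ with tangent vector
$\theta$, and let $\nu$ be the class of the resulting first order deformation. In
\eqref{diagram} the coboundary of $\nu$ is $\pm\theta$, so that of $\Psi(\nu)$ is
$\pm d\pi(\theta)$. The direct image of the lower row is the direct sum of the
normal sequence of $Y$ and its twist by $\cE$. Hence the coboundary of
$\Psi_2(\nu)$ is the component of $\pm d\pi(\theta)$ in $H^1(\cT_Y\otimes\cE)$,
which is nonzero. Thus $\Psi_2(\nu)$ has rank $1$, and Proposition~\ref{key} gives
the required family after shrinking $T$.

By Lemma~\ref{open}, $\Phi_u$ then has degree $1$ for general $u\in U$. As $U$ is
smooth, only one component of the moduli space passes through $[X]$, and $U$
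dominates it.
\end{proof}

\section{Seven families of canonical double covers of rational surfaces}
\label{sec.surfaces}

In this section we construct the covers listed in the introduction and check the
hypotheses of Theorem~\ref{canonical} for them.

\begin{noname}\label{planes}
{\bf Notation.}
\begin{enumerate}
\item $(d,s)$ is one of $(3,5)$, $(3,6)$, $(4,8)$, $(4,9)$, $(4,10)$, $(5,13)$,
$(5,14)$. Each of these pairs satisfies
\begin{equation}\label{numerics}
0\le\binom{d+1}{2}-s\le2\qquad\text{and}\qquad d^2\le2s .
\end{equation}
\item $p:Y\to\PP^2$ is the blow-up of a set $S$ of $s$ general points, $E$ is the
sum of the exceptional curves, and $L$ is the pullback of a line.
\item $H=dL-E$ and $M=H-K_Y=(d+3)L-2E$.
\end{enumerate}
The divisor $dL-E$ is very ample for $d=3$, $s\le6$ \cite[Theorem V.4.6]{Har}, for
$d=4$, $s\le10$ \cite{Ion}, and for $d=5$, $s\le15$ \cite[Theorem 2.3]{dAH}. We
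embed $Y$ in $\PP^N$ by $|H|$. Since $S$ is general, any $a$ of its points impose
$\min\{a,\binom{e+2}{2}\}$ conditions on forms of degree $e$. In particular
$H^1(\cO_Y(eL-E))=0$ whenever $e\ge0$ and $s\le\binom{e+2}{2}$.
\end{noname}

\noindent The first lemma provides the branch curve and gives hypothesis (2).

\begin{lemma}\label{branch}
The system $|2M|$ is base-point-free, and every smooth $B\in|2M|$ satisfies
$H^1(\cO_B(B))=0$.
\end{lemma}

\begin{proof}
A smooth irreducible curve $C\in|4L-E|$ has genus $3$, so line bundles of degree
at least $6$ on it are globally generated. Hence, for a divisor $D$ on $Y$,
\begin{equation}\label{free}
H^1(\cO_Y(D-C))=0,\ \ D\cdot C\ge6\ \Longrightarrow\
|D|\text{ has no base point on }C.
\end{equation}

If $d=3$, then $M=2H$ is base-point-free. If $d=4$, then by Bertini's theorem
every point of $Y$ lies on a smooth hyperplane section $C$. Here $M-C\sim3L-E$,
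$s\le10$ and $M\cdot C=28-2s\ge8$, so $|M|$ is base-point-free by \eqref{free}. In
both cases $B$ is nef and $B^2=4((d+3)^2-4s)>0$, so $B$ is connected. Moreover
$K_Y\cdot B=4s-6(d+3)<0$. So $\deg\cO_B(B)>2g(B)-2$, and $H^1(\cO_B(B))=0$.

Now let $d=5$, so that $2M=4(4L-E)$. Since $H^2(\cO_Y)=0$, it suffices to show that
$\cO_Y(2M)$ has vanishing $H^1$ and is globally generated. Together these
properties are open in $S$, so we need them for only one set of $s$ distinct
points. Fix a smooth plane quartic, take $s$ general points on it, and let $C$ be
its strict transform. As $s\ge3$, the Abel--Jacobi map
$C^s\to\operatorname{Pic}^sC$ is surjective, so $\cO_C(C)=\cO_C(4)(-S)$ is a
general line bundle of degree $16-s\ge2$. Multiplication by $j$ is surjective on
the Jacobian. So for $1\le j\le4$ the bundle $\cO_C(jC)$ is general of degree at
least $g(C)-1=2$, and therefore nonspecial. Starting from $H^1(\cO_Y)=0$, the
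sequences
\[
0\longrightarrow\cO_Y((j-1)C)\longrightarrow\cO_Y(jC)\longrightarrow\cO_C(jC)
\longrightarrow0
\]
give $H^1(\cO_Y(jC))=0$ for $1\le j\le4$. Finally, any base point of $|4C|$ would
lie on $C$, which \eqref{free} excludes because $4C^2\ge8$.
\end{proof}

\noindent The second lemma will give hypotheses (3) and (4).

\begin{lemma}\label{forms}
$H^0(\Omega_Y(K_Y))=H^0(\Omega_Y(H))=0$, and $H^1(\Omega_Y(H))\ne0$.
\end{lemma}

\begin{proof}
Sections of a vector bundle on $\PP^2$ defined on
$\PP^2\smallsetminus S=Y\smallsetminus E$ extend across $S$. Hence
$H^0(\Omega_Y(K_Y))\subset H^0(\Omega_{\PP^2}(-3))=0$.

For the same reason, a section of $\Omega_Y(H)$ is the pullback of some
$\alpha\in H^0(\Omega_{\PP^2}(d))$ such that $p^*\alpha$, as a section of
$\Omega_Y(dL)$, vanishes at every point of $E$. Every tangent vector at a point of
$S$ is in the image of $dp$ at some point of $E$, so $\alpha$ vanishes on $S$. By
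the Euler sequence, $\alpha=\sum_{i=0}^2f_i\,dz_i$, where the $f_i$ are forms of
degree $d-1$ vanishing on $S$ and $\sum z_if_i=0$. By \eqref{numerics} the three
$f_i$ are linearly dependent, so we may choose coordinates with $f_2=0$. Then
\[
\alpha=h\,(z_1\,dz_0-z_0\,dz_1),\qquad \deg h=d-2 .
\]
The form $h$ vanishes at every point of $S$ other than $[0:0:1]$. There are at
least $s-1\ge\binom{d+1}{2}-3\ge\binom d2$ such points, so $h=0$.

Lastly, Riemann--Roch and \eqref{numerics} give
\[
\chi(\Omega_Y(H))=\chi(\Omega_Y)+H\cdot H=-(s+1)+(d^2-s)<0,
\]
so $H^1(\Omega_Y(H))\neq0$.
\end{proof}

\noindent By Lemma~\ref{branch} and Bertini's theorem, $|2M|$ has smooth members,
so the covers in the next theorem exist.

\begin{theorem}\label{surfaces}
With the notation of~\ref{planes}, let $\pi:X\to Y$ be the double cover branched
along any smooth $B\in|2M|$. Then $X$ is an unobstructed surface of general type
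with canonical morphism $\varphi$. There is a deformation $\Phi:\cX\to\PP^N_T$ of
$\varphi$ over a smooth irreducible pointed algebraic curve $(T,0)$ such that, for
every $u\ne0$,
\begin{enumerate}
\item $\cX_u$ is a smooth irreducible surface of general type; and
\item $\Phi_u$ is its canonical morphism, and is finite of degree $1$.
\end{enumerate}
A general surface in the unique moduli component through $[X]$ also has a finite
canonical morphism of degree $1$.
\end{theorem}

\begin{proof}
We have $\cE=\cO_Y(-M)=\cO_Y(K_Y-H)$ and $\omega_X=\pi^*\cO_Y(H)$, so $\omega_X$ is
ample and globally generated, and $\pi_*\omega_X=\cO_Y(H)\oplus\omega_Y$. Since $Y$
is rational, $H^0(\omega_X)=H^0(\cO_Y(H))$ and $H^1(\omega_X)=H^1(\cO_Y(H))=0$. So
$\varphi$ is the canonical morphism and hypothesis (1) of Theorem~\ref{canonical}
holds. Hypothesis (2) is Lemma~\ref{branch}. By Serre duality,
\[
H^2(\cT_Y)^\vee=H^0(\Omega_Y(K_Y)),\qquad
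H^j(\cT_Y\otimes\cE)^\vee=H^{2-j}(\Omega_Y(H)),
\]
so (3) and (4) are Lemma~\ref{forms}. Theorem~\ref{canonical} now applies. Each
$\cX_u$ is of general type because its canonical morphism is finite.
\end{proof}

\begin{remark}
The proof shows that $q(X)=0$, $p_g(X)=\binom{d+2}{2}-s$ and
$c_1^2(X)=2(d^2-s)$. Since $H^0(\cT_X)=H^2(\cT_X)=0$, the moduli component has
dimension
\[
\mu=-\chi(\cT_X)=10\chi(\cO_X)-2c_1^2(X)=d^2+15d+20-6s .
\]
This gives the table in the introduction and agrees with
\cite[Proposition 4.7]{GGP}.
\end{remark}

\end{document}
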